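\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tc}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\title{On the gain from adaptivity in the discrimination of two channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding between two memoryless channels from $n$ uses, when each input may depend on the previous outputs. Adaptive and non-adaptive strategies are known to have the same error exponent. We determine the subexponential factor of the optimal error, for every pair of finite channels with the same support and for non-degenerate smooth families of inputs. Without adaptivity, this factor is $n^{-1/2}$. With adaptivity, it depends on how many different Chernoff parameters the optimal inputs have. One parameter gives $n^{-\beta}$, where $\beta$ can be any number in $[1/2,\infty)$. Two parameters give $n^{-3/2}$ in the simplest case. Three or more give $\exp(-(c+o(1))n^{1/3})$, with an explicit constant $c$. The proofs rely on sub- and supersolutions of the dynamic programming equation of the log-likelihood ratio.
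\end{abstract}

\section{Introduction}

Let $(P_a)_{a\in A}$ and $(Q_a)_{a\in A}$ be two channels, that is, two families of probability measures on a finite set $\Omega$ indexed by a set $A$ of inputs. An experimenter uses one of them $n$ times, chooses each input in view of the past outputs, and then guesses which channel was used. For a fixed $\tau\in\R$, the optimal error is
\begin{equation}\label{eq:def}
e_n=\inf\big\{P(\text{the guess is }Q)+e^{-n\tau}Q(\text{the guess is }P)\big\},
\end{equation}
where the infimum runs over all strategies. When $\tau=0$, this is twice the least probability of error for equal priors. We write $e_n^{\rm na}$ for the same infimum over non-adaptive strategies, whose inputs are fixed in advance.

Hayashi~\cite{hayashi} proved that adaptivity does not improve the Chernoff and Hoeffding exponents; see~\cite{shw} for the weighted form~\eqref{eq:def} and for quantum outputs. The common exponent $\xi$ is reached by repeating one optimal input. By the estimate of Bahadur and Ranga Rao~\cite{br}, this gives an error of order $n^{-1/2}e^{-n\xi}$. On the other hand, adaptive strategies can be strictly better for a given $n$~\cite{hhlw,hhbc}. These results leave open whether the ratio $e_n^{\rm na}/e_n$ stays bounded and, if it does not, how fast it grows.

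The purpose of this paper is to answer this question. An optimal input $a$ comes with a Chernoff parameter, namely the point $s\in(0,1)$ where $\sum_\omega P_a(\omega)^{1-s}Q_a(\omega)^se^{-s\tau}$ is minimal. Suppose that $A$ is finite and that the optimal inputs have $k$ distinct parameters, one input for each. Our results then read
\[
e_n\,e^{n\xi}\asymp n^{-1/2}\ \ (k=1),\qquad
e_n\,e^{n\xi}\asymp n^{-3/2}\ \ (k=2),\qquad
e_n\,e^{n\xi}=e^{-(c+o(1))n^{1/3}}\ \ (k\geq3),
\]
where $\asymp$ means that the ratio is bounded above and below by positive constants. We also treat optimal inputs that share a parameter, so that every pair of finite channels with the same support is covered. When the input ranges over a continuum, a single optimal input already gives a polynomial gain in general.

The three regimes can be guessed as follows. After an exponential change of measure, the log-likelihood ratio is a centred random walk that has to end near $0$, which costs $n^{-1/2}$. With two parameters, the experimenter can switch inputs according to the sign of the walk. Each change of sign then acts as a partial killing, and one expects the factor $n^{-3/2}$ of a walk kept on a half-line. With three parameters, the middle input is used in a strip and killing occurs on both sides. Balancing the width of the strip against the confinement cost~\cite{mog} gives the scale $n^{1/3}$.

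The question also arises in the discrimination of quantum states by single-copy measurements. Optimal adaptive schemes were computed numerically in~\cite{higgins,cals}, and the logarithmic correction to the exponent is fitted to data in~\cite{cals}. Non-asymptotic comparisons of adaptive and parallel strategies for quantum channels, in the asymmetric setting, are given in~\cite{bdsw}. To our knowledge, the order of $e_ne^{n\xi}$ has not been determined before.

Several of our tools come from other problems. We compare solutions of a monotone scheme with smooth test functions, as in~\cite{bs}. Armstrong and Zeitouni~\cite{az} used self-similar solutions of nonlinear parabolic equations to find local exponents of controlled martingales (see also~\cite{gpz}). The equation that we meet is Barenblatt's, whose anomalous exponent is studied in~\cite{kpv}. Barriers built from the Dirichlet heat equation behind a logarithmically moving boundary were used for the Fisher--KPP equation in~\cite{hnrr}, and related logarithmic shifts occur in difference equations of Burgers type~\cite{hst}.

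In Section~\ref{sec:model}, we formulate the problem as the control of a random walk and state our hypotheses. The main results and some examples are given in Section~\ref{sec:main}. We construct self-similar solutions in Section~\ref{sec:self} and turn them into barriers in Section~\ref{sec:barriers}. Section~\ref{sec:proof} contains the proofs of the main results.

\section{Adaptive tests as controlled random walks}\label{sec:model}

\subsection{Definition and first properties}

\begin{hypothesis}\label{hyp:1}
Assume that:\\
{\rm(i)} for all $a\in A$, the measures $P_a$ and $Q_a$ have the same support;\\
{\rm(ii)} on this support, $\ell_a(\omega):=\log\big(Q_a(\omega)/P_a(\omega)\big)-\tau$ satisfies $|\ell_a(\omega)|\leq B$, for a constant $B$ independent of $a$.
\end{hypothesis}

We denote by $\E_a$ the expectation under $P_a$, and we put
\[
\Lambda_a(\theta)=\log\E_a[e^{\theta\ell_a}],\qquad \Lambda=\inf_{a\in A}\Lambda_a,\qquad \xi=-\min_{[0,1]}\Lambda,\qquad D=\Lambda+\xi .
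\]
The function $D$ is $B$-Lipschitz on $\R$ and non-negative on $[0,1]$. Let $S$ be the set of its zeros in $[0,1]$. An input $a$ is called \emph{optimal} if $\Lambda_a(s)=-\xi$ for some $s\in S$. We then call $s$ its \emph{parameter} and $\Lambda_a''(s)$ its \emph{variance}.

Randomizing the inputs cannot reduce~\eqref{eq:def}, so we only consider deterministic rules. For such a rule, let $X_n$ be the sum of the first $n$ values of $\ell$. The best guess gives the error $\E[1\wedge e^{X_n}]$, computed under the channel $P$. Hence $e_n=V_n(0)$, where
\[
V_n(x)=\inf\E\big[1\wedge e^{x+X_n}\big].
\]
We work with $W_n=\log V_n+n\xi$ and with the operator
\[
\Tc\varphi(x)=\xi+\inf_{a\in A}\log\E_a\big[e^{\varphi(x+\ell_a)}\big].
\]
It is monotone and commutes with the addition of constants. Moreover, $\Tc\varphi(x)$ depends only on the values of $\varphi$ on $[x-B,x+B]$.

\begin{proposition}\label{prop:dpp}
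Under Hypothesis~\ref{hyp:1}, $W_{n+1}=\Tc W_n$ and
\begin{equation}\label{eq:slopes}
0\leq W_n(x')-W_n(x)\leq x'-x,\qquad\forall\,x\leq x'.
\end{equation}
In addition, $x\mapsto W_n(x)-\min(0,x)$ is bounded for each $n$.
\end{proposition}

\begin{proof}
A rule of length $n+1$ consists of a first input and, for each of the finitely many outputs, a rule of length $n$. This gives the recursion. Property~\eqref{eq:slopes} holds for $W_0(x)=\min(0,x)$ and is preserved by $\Tc$. It implies $W_n(x)\geq W_n(0)+\min(0,x)$. Finally, $V_n(x)\leq 1\wedge e^{x-n\tau}$.
\end{proof}

By~\eqref{eq:slopes}, our results are unchanged if the two errors in~\eqref{eq:def} receive additional constant weights.

\subsection{Local behaviour near the optimal inputs}

The action of $\Tc$ on parabolas is described by
\[
G(\theta,q)=\xi+\inf_{a\in A}\log\E_a\big[e^{\theta\ell_a+q\ell_a^2/2}\big].
\]

\begin{hypothesis}\label{hyp:2}
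Assume that:\\
{\rm(i)} $S=\{s_1<\dots<s_k\}$ is a finite subset of $(0,1)$;\\
{\rm(ii)} for each $s\in S$, there are constants $\kappa\geq1$ and $0<\sigma_-\leq\sigma_+$ such that, as $(p,q)\to0$,
\[
G(s+p,q)=M\Big(\frac{p^2}{\kappa}+q\Big)+O\big(|p|^3+|q|^{3/2}\big),\qquad
M(r):=\tfrac12\min(\sigma_-^2r,\sigma_+^2r).
\]
\end{hypothesis}

Quantities attached to $s_j$ will carry the index $j$ when needed. The next result shows that this hypothesis is automatic for finite alphabets. We write ${\rm KL}$ for the relative entropy.

\begin{proposition}\label{prop:hyp}
Assume Hypothesis~\ref{hyp:1} and $-\sup_a{\rm KL}(P_a\|Q_a)<\tau<\sup_a{\rm KL}(Q_a\|P_a)$.\\
{\rm(i)} If $A$ is finite, then Hypothesis~\ref{hyp:2} holds with $\kappa=1$. The numbers $\sigma_-^2$ and $\sigma_+^2$ are the smallest and largest variances of the optimal inputs with parameter $s$.\\
{\rm(ii)} Let $A$ be a compact metric space, and let $P_a$ and $Q_a$ be positive and continuous in $a$. Suppose that there are finitely many optimal inputs, with distinct parameters. Suppose also that each of them has a neighbourhood, identified with an open subset of $\R^m$, on which $P_a$ and $Q_a$ are smooth, and that $\xi(a):=-\min_{[0,1]}\Lambda_a$ has a negative definite Hessian at each optimal input. Then Hypothesis~\ref{hyp:2} holds, $\sigma_-^2=\sigma_+^2=\sigma^2$ is the variance of the optimal input with parameter $s$, and
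\begin{equation}\label{eq:kappa}
\kappa=1+\sigma^2\,\nabla s\cdot(-\nabla^2\xi)^{-1}\nabla s .
\end{equation}
Here $s(a)$ is the minimizer of $\Lambda_a$, and the derivatives are taken at the optimal input.
\end{proposition}

\begin{proof}
For all $a$, we have $\Lambda_a(0)=0$, $\Lambda_a(1)=-\tau$, $\Lambda_a'(0)=-{\rm KL}(P_a\|Q_a)-\tau$ and $\Lambda_a'(1)={\rm KL}(Q_a\|P_a)-\tau$. The condition on $\tau$ thus gives $\xi>0$ and $S\subset(0,1)$. If $a$ is optimal, then $\Lambda_a$ has an interior minimum and is not constant. It is therefore strictly convex, so $a$ has exactly one parameter and a positive variance. In both cases, $S$ is finite.

In case (i), only the optimal inputs with parameter $s$ contribute to $G$ near $(s,0)$. One with variance $\sigma^2$ contributes $\frac{\sigma^2}2(p^2+q)+O(|p|^3+|pq|+q^2)$, and $|pq|\leq|p|^3+|q|^{3/2}$.

In case (ii), take coordinates centred at the optimal input with parameter $s$. By compactness, only a small neighbourhood of this input matters. There, the function minimized in the definition of $G(s+p,q)$ equals
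\[
\tfrac12\,a\cdot(-\nabla^2\xi)a+\tfrac{\sigma^2}2(p-\nabla s\cdot a)^2+\tfrac{\sigma^2}2q+O\big(|a|^3+|p|^3+|q|^{3/2}\big).
\]
Its minimizers satisfy $|a|=O(|p|+|q|^{1/2})$, and the minimum of the first two terms is $\sigma^2p^2/(2\kappa)$.
\end{proof}

We recall for completeness the classical estimate that serves as our benchmark.

\begin{proposition}\label{prop:na}
In both cases of Proposition~\ref{prop:hyp}, $e_n^{\rm na}\asymp n^{-1/2}e^{-n\xi}$.
\end{proposition}

\begin{proof}
Fix the inputs $a_1,\dots,a_n$, and let $\theta$ minimize $\sum_i\Lambda_{a_i}$ on $[0,1]$. If $\tilde\E$ denotes the expectation tilted by $e^{\theta X_n}$, the error is
\[
e^{\sum_i\Lambda_{a_i}(\theta)}\;\tilde\E\big[e^{-\theta X_n}\wedge e^{(1-\theta)X_n}\big].
\]
For a repeated optimal input, the first factor is $e^{-n\xi}$. By the Berry--Esseen theorem, $X_n$ lies in any given unit interval with tilted probability $O(n^{-1/2})$. This proves the upper bound.

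For arbitrary inputs, the first factor is at least $e^{-n\xi}$. The mean $m=\tilde\E X_n$ vanishes if $0<\theta<1$, is non-negative if $\theta=0$, and is non-positive if $\theta=1$. The second factor is thus at least $\tilde\E e^{-|X_n-m|}$. Let $K$ be a large constant depending only on $B$. Then $|X_n-m|\leq2K$ with tilted probability at least $cn^{-1/2}$. This follows from Chebyshev's inequality if the variance of $X_n$ is below $K^2$, and from the Berry--Esseen theorem otherwise.
\end{proof}

\subsection{Two exponents}

To each $s\in S$ we attach the equation $u_t=M(u_{yy})$. Its solutions of the form $t^{-\alpha}f(y/\sqrt t)$ are given by
\begin{equation}\label{eq:ode}
M(f'')+\tfrac12zf'+\alpha f=0,\qquad z\geq0 .
\end{equation}
The following result is proved in Section~\ref{sec:self}.

\begin{proposition}\label{prop:ode}
There are numbers $\alpha_0\geq1/2$ and $\alpha_1\geq1$ for which~\eqref{eq:ode} has a solution that is positive on $(0,\infty)$, has Gaussian decay, and satisfies $f'(0)=0$ (for $\alpha_0$) or $f(0)=0$ (for $\alpha_1$). Each of the two inequalities is an equality if and only if $\sigma_-=\sigma_+$.
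\end{proposition}

\section{Main results}\label{sec:main}

\subsection{One or two parameters}

\begin{theorem}\label{thm:1}
Under Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, if $k=1$, then
\[
e_n\asymp n^{-\kappa\alpha_0}\,e^{-n\xi}.
\]
\end{theorem}

For smooth families, the power is $\kappa/2$. By~\eqref{eq:kappa}, it exceeds the non-adaptive value $1/2$ unless the Chernoff parameter is stationary at the optimal input.

\begin{theorem}\label{thm:2}
Under Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, suppose that $k=2$ and let $\beta_j=\kappa_j(\alpha_{1,j}+\frac12)\geq\frac32$. If $\beta_1=\beta_2$, then
\[
e_n\asymp n^{-\beta_1}e^{-n\xi}.
\]
Otherwise, if $\beta_j$ is the larger of the two, then
\[
e_n\asymp n^{-\beta_j}(\log n)^{\kappa_j}e^{-n\xi}.
\]
\end{theorem}

\subsection{Three parameters or more}

Let $k\geq3$ and $K_j=\frac32\pi^2\kappa_j\sigma_{+,j}^2$. We look for numbers $h_1=h_k=0$ and $h_2,\dots,h_{k-1}>0$ such that
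\begin{equation}\label{eq:h}
L_j:=\frac{h_j-h_{j-1}}{s_j-s_{j-1}}-\frac{h_{j+1}-h_j}{s_{j+1}-s_j}=\sqrt{\frac{K_j}{h_j}},\qquad 1<j<k .
\end{equation}
These are the critical point equations of
\[
\frac12\sum_{j<k}\frac{(h_{j+1}-h_j)^2}{s_{j+1}-s_j}-2\sum_{1<j<k}\sqrt{K_jh_j}.
\]
This function is strictly convex and coercive on the positive orthant, and its inward derivative on the boundary is $-\infty$. Hence~\eqref{eq:h} has a unique solution.

\begin{theorem}\label{thm:3}
Under Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, if $k\geq3$, then
\[
\log e_n=-n\xi-\big(\max_jh_j+o(1)\big)\,n^{1/3}.
\]
\end{theorem}

Together with Propositions~\ref{prop:hyp}, \ref{prop:na} and~\ref{prop:ode}, the three theorems settle the question of the introduction for finite alphabets.

\begin{corollary}
Under the assumptions of Proposition~\ref{prop:hyp}~{\rm(i)}, the ratio $e_n^{\rm na}/e_n$ is bounded if and only if all optimal inputs have the same parameter and the same variance. It tends to infinity polynomially in the other cases with $k\leq2$, and as a stretched exponential if $k\geq3$.
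\end{corollary}

\begin{remark}
We do not identify the constant factors in Theorems~\ref{thm:1} and~\ref{thm:2}, and Theorem~\ref{thm:3} is sharp only on the logarithmic scale. Channels with different supports and smooth families with a degenerate optimum are not covered.
\end{remark}

\subsection{Examples}

We take $\tau=0$. Let $P$ and $Q$ be two distinct positive laws on two points, with Chernoff parameter $s<1/2$. Allow two inputs, one giving the pair $(P,Q)$ and the other the pair $(Q,P)$. Their parameters are $s$ and $1-s$, so $e_n\asymp n^{-3/2}e^{-n\xi}$. Now add a third input giving a symmetric binary pair with the same Chernoff information $\xi$, and let $\sigma^2$ be its variance. Its parameter is $1/2$, and~\eqref{eq:h} yields
\[
\log e_n=-n\xi-(1+o(1))\Big(\frac{3\pi^2\sigma^2(1/2-s)^2}{8}\,n\Big)^{1/3}.
\]

Consider next two qubit states with Bloch vectors $(c,\mp d)$ in a plane, where $c,d>0$ and $r^2=c^2+d^2<1$. Each copy undergoes a von Neumann measurement in this plane. The inputs are the angles $a\in\R/\pi\mathbb Z$, with
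\[
P_a(\pm)=\tfrac12\big(1\pm(c\sin a-d\cos a)\big),\qquad Q_a(\pm)=\tfrac12\big(1\pm(c\sin a+d\cos a)\big).
\]
Let $l=\log\frac{1+d}{1-d}>2d$. The point $(s,a)=(1/2,0)$ is a critical point of $\Lambda_a(s)$, with value $\frac12\log(1-d^2)$. The second derivatives there are
\[
\partial_{ss}\Lambda_a=l^2,\qquad \partial_{sa}\Lambda_a=\frac{c(l-2d)}{1-d^2},\qquad\partial_{aa}\Lambda_a=\frac{d^2(1-r^2)}{(1-d^2)^2}.
\]
Whenever this point is the unique minimum and is non-degenerate, Theorem~\ref{thm:1} gives
\begin{equation}\label{eq:qubit}
e_n\asymp n^{-\kappa/2}(1-d^2)^{n/2},\qquad \frac1\kappa=1-\frac{c^2(1-2d/l)^2}{d^2(1-r^2)}<1 .
\end{equation}
This condition holds for small $r$ when $c/d$ is fixed. Indeed, $\Lambda_a(s)/d^2$ tends to $-2s(1-s)\cos^2a$ in $C^2$, and $\Lambda_{-a}(1-s)=\Lambda_a(s)$. For $c=d$, the expression for $1/\kappa$ vanishes at $r\approx0.9819$. This is the value up to which the measurement $a=0$ is reported to be optimal in~\cite{cals}; we do not prove optimality on that whole range.

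Finally, since $\partial_{sa}\Lambda_a\neq0$ above, the Chernoff information and the Chernoff parameter are local coordinates on binary pairs near a symmetric pair. Both $\xi(a)$ and $s(a)$ can therefore be prescribed along a curve of inputs. By~\eqref{eq:kappa}, every power in $[1/2,\infty)$ occurs in Theorem~\ref{thm:1}.

\section{Self-similar solutions}\label{sec:self}

In this section, $s\in S$ is fixed. We use the Hermite functions $H_\nu(\zeta)$, see~\cite[Ch.\,10]{lebedev}. They are entire in $(\nu,\zeta)$ and solve $H''-2\zeta H'+2\nu H=0$. They satisfy $H_\nu'=2\nu H_{\nu-1}$, and $H_\nu(\zeta)\sim(2\zeta)^\nu$ as $\zeta\to+\infty$, locally uniformly in $\nu$.

\begin{proof}[Proof of Proposition~\ref{prop:ode}]
For $\alpha\geq0$, set
\begin{equation}\label{eq:hermite}
f_\alpha(z)=e^{-\zeta^2}H_{2\alpha-1}(\zeta),\qquad \zeta=\frac{z}{\sigma_-\sqrt2},
\end{equation}
for large $z$. This function solves $\sigma_-^2f''+zf'+2\alpha f=0$. It is positive and convex for large $z$, locally uniformly in $\alpha$, so it solves~\eqref{eq:ode} there. As $M^{-1}$ is Lipschitz, it extends to a solution on $[0,\infty)$. This solution depends continuously on $\alpha$, and $f_\alpha''$ is locally Lipschitz.

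For $\alpha=0$, we have $f_0=\int_\zeta^\infty e^{-r^2}dr$, so that $f_0>0$ and $f_0'(0)<0$. If $f_\alpha>0$ on $[0,1]$, then $g=-f_\alpha'/f_\alpha$ satisfies
\[
g'=g^2-M^{-1}(zg/2-\alpha)\geq g^2-\frac{|g|}{\sigma_-^2}+\frac{2\alpha}{\sigma_+^2}\qquad\text{on }[0,1].
\]
For large $\alpha$ this forces $g$ to blow up, so $f_\alpha$ must have a zero. Let $\alpha_1>0$ be the smallest $\alpha$ for which $f_\alpha$ has a zero in $[0,\infty)$. Then $f_{\alpha_1}\geq0$, and a non-trivial solution has no double zero. Hence $f_{\alpha_1}$ vanishes only at $0$, and $f_{\alpha_1}'(0)>0$. By continuity, $f_{\alpha_0}'(0)=0$ for some $\alpha_0\in(0,\alpha_1)$.

For $\iota\in\{0,1\}$, the function $f=f_{\alpha_\iota}$ satisfies $\int_0^\infty z^\iota f''\,dz=0$. Integrating~\eqref{eq:ode} against $z^\iota$ gives
\[
\Big(\alpha_\iota-\frac{1+\iota}2\Big)\int_0^\infty z^\iota f\,dz=\frac{\sigma_+^2-\sigma_-^2}2\int_0^\infty z^\iota\max(-f'',0)\,dz .
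\]
The last integral is positive, because $f''>0$ for large $z$ and $\int z^\iota f''=0$. The remaining assertions follow.
\end{proof}

For $\iota\in\{0,1\}$, we multiply $f=f_{\alpha_\iota}$ by a constant so that $f(z)\sim z^\iota$ at $0$, and we define
\[
\Gamma=\frac{\sigma_-^2}{\kappa},\qquad\beta=\kappa\Big(\alpha_\iota+\frac\iota2\Big),\qquad
\gamma(z)=\kappa\log\frac{f(z)}{z^\iota}+\frac{z^2}{2\Gamma}.
\]
Near $0$, we have $f''\leq0$. There, $f$ solves the linear equation with coefficient $\sigma_+$, so $f(z)/z^\iota$ is an even analytic function. For large $z$, $\gamma$ is given by~\eqref{eq:hermite}. Consequently,
\begin{equation}\label{eq:gamma}
\gamma(0)=\gamma'(0)=0,\qquad |\gamma^{(i)}(z)|\leq C(1+z)^{-i}\quad(i=1,2,3),
\end{equation}
where the third derivative exists almost everywhere. Put $F(p,q)=M(p^2/\kappa+q)$. The Cole--Hopf transform $\kappa\log\big(t^{-\alpha_\iota}f(y/\sqrt t)\big)$ equals
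\[
\Phi^0(t,y)=-\beta\log t+\iota\kappa\log y+\gamma(y/\sqrt t)-\frac{y^2}{2\Gamma t},
\]
and it satisfies
\begin{equation}\label{eq:pde}
\Phi^0_t=F(\Phi^0_y,\Phi^0_{yy}).
\end{equation}

\section{Comparison principle and barriers}\label{sec:barriers}

\subsection{Preliminaries}

Let $\varphi$ have a Lipschitz derivative on $[x-B,x+B]$, with $q_1\leq\varphi''\leq q_2$ almost everywhere on this interval. Taylor's formula gives
\begin{equation}\label{eq:step}
G(\varphi'(x),q_1)\leq\Tc\varphi(x)-\varphi(x)\leq G(\varphi'(x),q_2).
\end{equation}
We also have
\begin{equation}\label{eq:crude}
G(\theta,q)\geq D(\theta)-B^2|q|/2 .
\end{equation}
Write $\varphi'(x)=s+p$ with $s\in S$, and $\varphi''(x)=q$. Let $m$ be the Lipschitz constant of $\varphi''$ on $[x-B,x+B]$. By~\eqref{eq:step} and Hypothesis~\ref{hyp:2}, there are constants $\eta_0,C_1>0$ such that
\begin{equation}\label{eq:local}
|\Tc\varphi(x)-\varphi(x)-F(p,q)|\leq C_1\big(|p|^3+|q|^{3/2}+m\big)\qquad\text{if }|p|,|q|,m\leq\eta_0 .
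\end{equation}

\begin{lemma}\label{lem:comp}
Let $(\varphi_n)_{n\geq n_0}$ be a sequence of functions, and let $(\epsilon_n)$ be non-negative and summable.\\
{\rm(i)} If $W_{n_0}-\varphi_{n_0}$ is bounded above and $\Tc\varphi_n\leq\varphi_{n+1}+\epsilon_n$ on $\R$ for all $n$, then $W_n\leq\varphi_n+C$ for all $n\geq n_0$. The same holds with all inequalities reversed and $-\epsilon_n$ in place of $\epsilon_n$.\\
{\rm(ii)} Suppose that each $\varphi_n$ is $C^1$ on a bounded open interval, tends to $-\infty$ at its ends, and equals $-\infty$ outside. If $\varphi_{n+1}(x)\leq\Tc\varphi_n(x)+\epsilon_n$ at every $x$ such that $\varphi_{n+1}'(x)\in[0,1]$, then $W_n\geq\varphi_n-C$ for all $n\geq n_0$.
\end{lemma}

\begin{proof}
Point (i) follows by induction from the monotonicity of $\Tc$. For (ii), let $\mu_n=\min(W_n-\varphi_n)$, which is finite. At a point $x$ where $\mu_{n+1}$ is attained, \eqref{eq:slopes} implies that $\varphi_{n+1}'(x)\in[0,1]$. Therefore
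\[
W_{n+1}(x)=\Tc W_n(x)\geq\Tc\varphi_n(x)+\mu_n\geq\varphi_{n+1}(x)+\mu_n-\epsilon_n,
\]
that is, $\mu_{n+1}\geq\mu_n-\epsilon_n$.
\end{proof}

\subsection{Construction of the barriers}

We modify $\Phi^0$ in order to absorb the error in~\eqref{eq:local}, both for large $y$ and, when $\iota=1$, for bounded $y$. For $\lambda\neq0$ and $v\geq0$, let
\[
I(v)=\frac{\lambda v-\log(1+\lambda v)}{\Gamma\lambda^2},
\]
with $I(v)=+\infty$ if $1+\lambda v\leq0$. Write $w=I'(v)=v/(\Gamma(1+\lambda v))$ and $J=vw-I(v)$. One checks that
\begin{equation}\label{eq:I}
v-\Gamma w=\lambda\Gamma vw,\qquad I''=\frac{(1-\lambda\Gamma w)^2}{\Gamma},\qquad v^2I''=\Gamma w^2,\qquad J=\int_0^w\frac{\Gamma r\,dr}{1-\lambda\Gamma r}.
\end{equation}
Given $\lambda_+>0>\lambda_-$, we take $\lambda=\lambda_\pm$ and define
\[
\Theta^\pm(t,y)=\gamma(y/\sqrt t)-tI(y/t),\qquad
\Phi^\pm(t,y)=-\beta\log t+\iota\big(\kappa\log y\pm y^{-1/2}\big)+\Theta^\pm(t,y).
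\]
For $\iota=0$, we extend $\Phi^\pm$ as an even function of $y$; its second derivative is Lipschitz across $0$. Note that $\Theta^\pm$ and $\Theta^\pm_y$ vanish at $y=0$, and that $\Theta^\pm=O(y^2/t)$ for $y\leq\sqrt t$.

\begin{proposition}\label{prop:barrier}
Let $(s,\varsigma)$ be either $(s_1,+1)$ or $(s_k,-1)$, and let $\iota\in\{0,1\}$ and $C_0>0$. There are constants $\lambda_\pm$, $Y$, $C$ and $n_0$, with $1/(\lambda_+\Gamma)<\min(s,1-s)$, such that the following holds. For $n\geq n_0$ and $|x'-x''|\leq\iota C_0/n$, set
\[
\varphi(x)=sx+\Phi^\pm\big(n,\varsigma(x-x')\big),\qquad\tilde\varphi(x)=sx+\Phi^\pm\big(n+1,\varsigma(x-x'')\big).
\]
Then, at every point $x$ such that $y:=\varsigma(x-x')\geq\iota Y$:\\
{\rm(i)} for the sign $+$, $\Tc\varphi(x)\leq\tilde\varphi(x)+Cn^{-6/5}$;\\
{\rm(ii)} for the sign $-$, $\tilde\varphi(x)\leq\Tc\varphi(x)+Cn^{-6/5}$, provided that $\tilde\varphi'(x)\in[0,1]$.
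\end{proposition}

\begin{proof}
Choose $\eta<\min(s,1-s,\eta_0/2)$ such that $\Gamma/(6\eta)>9C_1$. Let
\[
d_\eta=\min\{D(\theta):\theta\in[0,1],\ {\rm dist}(\theta,S)\geq\eta/2\}>0.
\]
Take $\lambda_+=1/(\Gamma\eta)$ and $|\lambda_-|>\max(1/(\Gamma\eta),2/d_\eta)$. By~\eqref{eq:I},
\begin{equation}\label{eq:J}
\pm\big(J-\tfrac12\Gamma w^2\big)\geq\frac{\Gamma w^3}{6\eta}\geq9C_1w^3\qquad\text{when }w\leq\eta .
\end{equation}

Write $t=n$, $v=y/t$, $\Phi=\Phi^\pm$, $p=\Phi_y$ and $q=\Phi_{yy}$. Since $F$ is even in $p$, the sign $\varsigma$ plays no role in~\eqref{eq:local}. Implicit constants may depend on $\lambda_\pm$ and $C_0$, but not on $Y$. For the sign $+$, we always have $w<\eta$. For the sign $-$, the condition $\tilde\varphi'(x)\in[0,1]$ implies $w\leq2$ when $Y$ and $n$ are large, so that $1+\lambda v$ is bounded away from $0$. By~\eqref{eq:gamma} and~\eqref{eq:I}, $p=O(\iota/y+w)$ and $\Phi_{tt}=O(t^{-2}+w^2/t)$. Hence
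\begin{equation}\label{eq:time}
\tilde\varphi(x)-\varphi(x)=\Phi_t+O\Big(\frac{\iota}{ty}+\frac wt+\frac1{t^2}\Big).
\end{equation}
We consider three regions in turn.

\medskip\noindent\textsl{Step 1: $y\leq t^{3/5}$.} Here $v\leq t^{-2/5}$. We have $\Phi-\Phi^0=\pm\iota y^{-1/2}+\rho$, where $\rho=y^2/(2\Gamma t)-tI(y/t)$ satisfies
\[
\rho_t=O(v^3),\qquad\rho_y=O(v^2),\qquad\rho_{yy}=O(v/t).
\]
Moreover, $\Phi^0_y=\iota\kappa/y+O(v)$. It follows that
\[
\frac{p^2}\kappa+q-\frac{(\Phi_y^0)^2}\kappa-\Phi^0_{yy}
=\mp\frac\iota4\,y^{-5/2}+O\big(\iota y^{-3}+\iota y^{-1/2}t^{-1}+t^{-6/5}\big).
\]
By Young's inequality, $y^{-1/2}t^{-1}$ and $(ty)^{-1}$ are both $O(y^{-3}+t^{-6/5})$. We also have $q=O(\iota y^{-2}+t^{-1})$, and $\Phi_{yyy}=O(\iota y^{-3}+t^{-3/2})$ within distance $B$ of $y$. The errors in~\eqref{eq:local} and~\eqref{eq:time} are thus $O(\iota y^{-3}+t^{-6/5})$. The function $M$ is Lipschitz, with slope at least $\sigma_-^2/2$. Using~\eqref{eq:pde}, we obtain
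\[
\pm\big(\tilde\varphi(x)-\Tc\varphi(x)\big)\geq\iota\Big(\frac{\sigma_-^2}8y^{-5/2}-Cy^{-3}\Big)-Ct^{-6/5}.
\]
The first term is non-negative if $Y$ is large enough.

\medskip\noindent\textsl{Step 2: $y\geq t^{3/5}$ and $w\leq\eta$.} Here $w\geq ct^{-2/5}$. Write $\Phi^0_y=b-v/\Gamma$, where $b=O(1/y)$ by~\eqref{eq:gamma}. Then
\[
p=b-w+O(y^{-3/2}),\qquad q=O(1/t),\qquad\Phi_{yyy}=O(t^{-9/5}).
\]
In particular, $|p|\leq2w$ for large $t$. The argument of $M$ is positive for both $\Phi$ and $\Phi^0$, so that $F(p,q)=\frac12\Gamma p^2+\frac12\sigma_-^2q$ in both cases. We have $\Phi_t-\Phi^0_t=J-v^2/(2\Gamma)$. Subtracting~\eqref{eq:pde} therefore gives
\[
\Phi_t-F(p,q)=J-\tfrac12\Gamma w^2-b\,(v-\Gamma w)+\frac{\sigma_-^2}{2t}\Big(I''-\frac1\Gamma\Big)+O\big(wy^{-3/2}+y^{-5/2}\big).
\]
By~\eqref{eq:I}, the third and fourth terms on the right are $O(w/t)$. Since $w^2\geq c^2t^{-4/5}$, these two terms and the remainder are $o(w^3)$, uniformly in the region. So are the error in~\eqref{eq:time} and the terms $|q|^{3/2}+m$ in~\eqref{eq:local}. Hence, by~\eqref{eq:J},
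\[
\pm\big(\tilde\varphi(x)-\Tc\varphi(x)\big)\geq\big(9C_1-8C_1-o(1)\big)w^3\geq0 .
\]

\medskip\noindent\textsl{Step 3: $\eta\leq w\leq2$.} This occurs only for the sign $-$. Both $\varphi'(x)$ and $\tilde\varphi'(x)$ equal $s-\varsigma w+o(1)$, and $\varphi''=O(1/t)$ near $x$. By the choice of $(s,\varsigma)$, the point $\tilde\varphi'(x)\in[0,1]$ is at distance at least $\eta/2$ from $S$. Then~\eqref{eq:step} and~\eqref{eq:crude} give $\Tc\varphi(x)-\varphi(x)\geq d_\eta-o(1)$. On the other hand, by~\eqref{eq:time} and~\eqref{eq:I},
\[
\tilde\varphi(x)-\varphi(x)=J+o(1)\leq\frac{2}{|\lambda_-|}+o(1).
\]
This is smaller than $d_\eta-o(1)$ for large $n$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Recall that $\log e_n=W_n(0)-n\xi$.

\subsection{Proof of Theorem~\ref{thm:1}}

Take $\iota=0$, the same $\lambda_\pm$ on both sides of the origin, and $\varphi_n^\pm(x)=sx+\Phi^\pm(n,|x|)$. For fixed $n$,
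\[
\varphi_n^+(x)\geq sx-\frac{|x|}{\lambda_+\Gamma}-O\big(\log(2+|x|)\big).
\]
Since $1/(\lambda_+\Gamma)<\min(s,1-s)$, Proposition~\ref{prop:dpp} shows that $W_n-\varphi^+_n$ is bounded above. The function $\varphi_n^-$ tends to $-\infty$ as $|x|\uparrow n/|\lambda_-|$. By Proposition~\ref{prop:barrier} and Lemma~\ref{lem:comp},
\[
\varphi_n^--C\leq W_n\leq\varphi_n^++C\qquad\text{for all large }n.
\]
It remains to note that $\varphi_n^\pm(0)=-\kappa\alpha_0\log n$. \qed

\subsection{Proof of Theorem~\ref{thm:2}}

We use $\iota=1$ for both parameters. Define
\[
x_n=\frac{\beta_2-\beta_1}{s_2-s_1}\log n,\qquad c_n=s_1x_n-\beta_1\log n=s_2x_n-\beta_2\log n,
\]
so that $|x_{n+1}-x_n|\leq C_0/n$. We write $u=x-x_n$ and $m_j^\pm(y)=\kappa_j\log y\pm y^{-1/2}$. The barriers will have slope close to $s_1$ on the right of $x_n$, and close to $s_2$ on its left.

\medskip\noindent\textsl{Step 1: upper bound.} For a large constant $L\geq Y+2B+4$, set
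\[
\varphi_n^1(x)=s_1x+\Phi_1^+(n,L+u)-m_1^+(L),\qquad
\varphi_n^2(x)=s_2x+\Phi_2^+(n,L-u)-m_2^+(L).
\]
For $|u|\leq L/2$, the difference $\varphi_n^1-\varphi_n^2$ equals, up to $O(1/n)$, a fixed function of $u$. This function vanishes at $0$, and its derivative is at most $-(s_2-s_1)/2$ if $L$ is large. Thus, for large $n$, we have $\varphi_n^1<\varphi_n^2$ for $1\leq u\leq L/2$ and $\varphi_n^2<\varphi_n^1$ for $-L/2\leq u\leq-1$.

Let $\varphi_n$ be $\varphi_n^1$ for $u>1$, $\varphi_n^2$ for $u<-1$, and their minimum in between. Then $\varphi_n\leq\varphi_n^1$ for $u\geq-L/2$, and $\varphi_n\leq\varphi_n^2$ for $u\leq L/2$. Consider a point $x$ with $x-x_{n+1}\geq-1$ and $\varphi_{n+1}(x)=\varphi^1_{n+1}(x)$. Proposition~\ref{prop:barrier} gives
\[
\Tc\varphi_n(x)\leq\Tc\varphi_n^1(x)\leq\varphi_{n+1}(x)+Cn^{-6/5}.
\]
All other points are treated in the same way with $\varphi^2$. The initial condition is checked as in the proof of Theorem~\ref{thm:1}, and Lemma~\ref{lem:comp}~(i) yields $W_n\leq\varphi_n+C$.

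\medskip\noindent\textsl{Step 2: a stationary subsolution.} For $R>Y$, let $\psi$ be the $C^1$ function given by
\[
\psi(u)=\begin{cases}s_1u+m_1^-(Y+u-R)+k_1,&u\geq R,\\ s_2u+m_2^-(Y-u-R)+k_2,&u\leq-R,\end{cases}
\]
and by a parabola on $[-R,R]$. The slopes at $\pm R$ determine the parabola up to a constant, and $k_1,k_2$ ensure continuity. We claim that, if $Y$ and then $R$ are taken large enough,
\begin{equation}\label{eq:strict}
\Tc\psi-\psi\geq c>0\qquad\text{on }[-R-2B,R+2B].
\end{equation}

On $[-R,R]$, we have $\psi''=O(1/R)$, and $\psi'$ stays in a compact subset of $(s_1,s_2)$ that does not depend on $R$. Since $D>0$ on this subset, \eqref{eq:step} and~\eqref{eq:crude} prove the claim for $|u|\leq R-B$.

For $|u-R|\leq2B$, we have $\psi'(u)=s_1+p$ with $p=(m_1^-)'(Y)+O(Y^{-2})$. Moreover, $\psi''\geq q:=(m_1^-)''(Y)$ on $[u-B,u+B]$ when $R$ is large. A direct computation gives
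\[
\frac{p^2}{\kappa_1}+q=\tfrac14Y^{-5/2}+O(Y^{-3}).
\]
By Hypothesis~\ref{hyp:2}, $G(s_1+p,q)>0$ for large $Y$, uniformly in such $u$. The claim near $R$ follows from~\eqref{eq:step}, and the neighbourhood of $-R$ is symmetric.

\medskip\noindent\textsl{Step 3: lower bound.} Extend $\Theta_j^-$ by $0$ for $y<0$, and define
\[
\varphi_n(x)=c_n+\psi(u)+\Theta_1^-(n,Y+u-R)+\Theta_2^-(n,Y-u-R).
\]
This function is $C^1$ on a bounded interval and tends to $-\infty$ at its ends. For $u\geq R$, it equals $s_1x+\Phi_1^-(n,Y+u-R)+k_1$, and similarly for $u\leq-R$. Proposition~\ref{prop:barrier} thus provides the inequality required by Lemma~\ref{lem:comp}~(ii) when $|u|\geq R+2B$. For $|u|\leq R+3B$, both $\varphi_n(x)$ and $\varphi_{n+1}(x)$ equal $c_n+\psi(u)+O(1/n)$. In the remaining range, the inequality therefore follows from~\eqref{eq:strict} for large $n$. Hence $W_n\geq\varphi_n-C$.

\medskip\noindent\textsl{Step 4: conclusion.} If $\beta_1=\beta_2$, then $x_n=0$ and both barriers equal $-\beta_1\log n+O(1)$ at $x=0$. If $\beta_2>\beta_1$, then $x=0$ lies on the left of $x_n$, at a distance of order $\log n$. Both barriers are then $-\beta_2\log n+\kappa_2\log\log n+O(1)$ at this point. The case $\beta_1>\beta_2$ is symmetric. \qed

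\subsection{Proof of Theorem~\ref{thm:3}}

Fix a small $\epsilon>0$. Since $L_j>0$, every line $x\mapsto s_jx-(1-\epsilon)h_j$ takes part in the lower envelope of these $k$ lines. For $1<j<k$, it does so on an interval of length $(1-\epsilon)L_j$, whose midpoint we denote by $z_j$.

\medskip\noindent\textsl{Step 1: upper bound.} Let $\varphi_n^1(x)=s_1x$ and $\varphi_n^k(x)=s_kx$, which are fixed points of $\Tc$. For $1<j<k$, let
\[
\varphi_n^j(x)=s_jx-(1-\epsilon)h_jn^{1/3}+\kappa_j\log\cos\frac{\pi(xn^{-1/3}-z_j)}{L_j}
\]
if $|xn^{-1/3}-z_j|\leq(1-\epsilon/2)L_j/2$, and $\varphi_n^j(x)=+\infty$ otherwise. The last term is bounded on this interval. Therefore $\varphi_n:=\min_j\varphi_n^j$ satisfies
\begin{equation}\label{eq:env}
\varphi_n(x)=\min_j\big(s_jx-(1-\epsilon)h_jn^{1/3}\big)+O(1).
\end{equation}
For the same reason, an index $1<j<k$ can achieve the minimum only at points within distance $O(1)$ of the interval $|xn^{-1/3}-z_j|\leq(1-\epsilon)L_j/2$.

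Near such points, the first three derivatives of $\varphi_n^j-s_jx$ are $O(n^{-1/3})$, $O(n^{-2/3})$ and $O(n^{-1})$. By~\eqref{eq:local} and~\eqref{eq:h},
\[
\Tc\varphi_n^j-\varphi_n^j=M_j\Big(-\frac{\kappa_j\pi^2}{L_j^2n^{2/3}}\Big)+O(1/n)=-\frac{h_j}{3}n^{-2/3}+O(1/n).
\]
Meanwhile,
\[
\varphi^j_{n+1}-\varphi_n^j=-(1-\epsilon)\frac{h_j}3n^{-2/3}+O(1/n).
\]
Applying this to an index $j$ that achieves $\varphi_{n+1}(x)$, we get $\Tc\varphi_n\leq\varphi_{n+1}$ for large $n$. By~\eqref{eq:env}, $W_n-\varphi_n$ is bounded above for each $n$. Lemma~\ref{lem:comp}~(i) now gives
\[
W_n(0)\leq-(1-\epsilon)n^{1/3}\max_jh_j+O(1).
\]

\medskip\noindent\textsl{Step 2: definition of a subsolution.} Let $g$ be a concave piecewise affine function on $\R$, with corners at the points $s_j$ only, such that $g(s_j)=(1+\epsilon)h_j+\epsilon$. Let $L_j'$ be the drop of its slope at $s_j$, so that $L'_j=(1+\epsilon)L_j$ for $1<j<k$. We have $(1+\epsilon)^3(1-\epsilon)^2>1$, and the two outer slopes may be taken as steep as we wish. We can thus arrange that
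\begin{equation}\label{eq:g}
g(s_j)>\frac{K_j}{(1-\epsilon)^2L_j'^2},\qquad1\leq j\leq k .
\end{equation}
Write $g(\theta)=g_0(\theta)-\frac12\sum_jL_j'|\theta-s_j|$, with $g_0$ affine. Put
\[
b_j=\frac{\pi\kappa_j}{(1-\epsilon)L_j'},\qquad\chi(r)=\frac1\pi\Big(r\arctan r-\frac12\log(1+r^2)\Big).
\]
For a large constant $N$, define
\[
\psi_t(\theta)=\frac N2\theta^2-t^{1/3}g_0(\theta)+\sum_jL_j'b_j\,\chi\Big(\frac{(\theta-s_j)t^{1/3}}{b_j}\Big),\qquad
\varphi_n(x)=\min_{\theta\in[0,1]}\big(\theta x+\psi_n(\theta)\big).
\]
We have $\chi(r)=|r|/2+O(\log(2+|r|))$ and $r\chi'(r)=|r|/2+O(1)$. Uniformly on $[0,1]$, this gives
\begin{equation}\label{eq:psi}
\psi_n=-n^{1/3}g+O(\log n),\qquad\psi_{n+1}-\psi_n=-\tfrac13n^{-2/3}g+O(1/n).
\end{equation}
In addition,
\begin{equation}\label{eq:psi2}
\psi_n''(\theta)=N+\sum_j\frac{\kappa_j}{(1-\epsilon)\big((\theta-s_j)^2+b_j^2n^{-2/3}\big)} .
\end{equation}
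The function $\varphi_n$ is concave and $C^1$. Its derivative at $x$ is the minimizer $\theta$, and $\varphi_n''$ equals $-1/\psi_n''(\theta)$ or $0$ almost everywhere.

\medskip\noindent\textsl{Step 3: lower bound.} Fix $x$, let $\theta=\varphi_n'(x)$, and let $q\leq1/N$ be the essential supremum of $-\varphi_n''$ on $[x-B,x+B]$. By the definition of $\varphi_{n+1}$ and by~\eqref{eq:step},
\[
\varphi_{n+1}(x)-\varphi_n(x)\leq\psi_{n+1}(\theta)-\psi_n(\theta),\qquad\Tc\varphi_n(x)-\varphi_n(x)\geq G(\theta,-q).
\]
We show that $G(\theta,-q)\geq\psi_{n+1}(\theta)-\psi_n(\theta)$ for large $n$. We first choose a small $\eta>0$, and then $N$.

Suppose that $\theta=s_j+p$ with $|p|\leq\eta$. On $[x-B,x+B]$, the slope of $\varphi_n$ stays within $Bq$ of $\theta$. By~\eqref{eq:psi2},
\[
\kappa_jq\leq(1-\epsilon)\big((|p|+Bq)^2+b_j^2n^{-2/3}\big).
\]
If $\eta$ and $1/N$ are small, then $2B|p|q+B^2q^2\leq\epsilon\kappa_jq/2$, and so
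\[
\kappa_jq\leq(1-\epsilon/2)\big(p^2+b_j^2n^{-2/3}\big).
\]
Since $M_j$ is increasing and superadditive, Hypothesis~\ref{hyp:2} yields, for $\eta$ small enough,
\[
G(\theta,-q)\geq\frac{\epsilon\sigma_{-,j}^2}{4\kappa_j}p^2-\frac{\sigma_{+,j}^2b_j^2}{2\kappa_j}n^{-2/3}-C\Big(|p|^3+\frac1n\Big)
\geq-\frac{K_j\,n^{-2/3}}{3(1-\epsilon)^2L_j'^2}-\frac Cn .
\]
For small $\eta$, the strict inequality~\eqref{eq:g} holds with $g(\theta)$ in place of $g(s_j)$, uniformly in $|p|\leq\eta$. The desired inequality then follows from~\eqref{eq:psi}.

Suppose now that $\theta$ is at distance at least $\eta$ from $S$. By~\eqref{eq:crude}, $G(\theta,-q)\geq D(\theta)-B^2/(2N)$, which is bounded below by a positive constant if $N$ is large. Since $\psi_{n+1}-\psi_n\to0$ uniformly, the inequality holds in this case too.

We have proved that $\varphi_{n+1}\leq\Tc\varphi_n$ for large $n$. Taking $\theta=0$ and $\theta=1$ in the definition of $\varphi_n$ shows that $\varphi_n(x)-\min(0,x)$ is bounded above for each $n$. By Proposition~\ref{prop:dpp}, Lemma~\ref{lem:comp}~(i) and~\eqref{eq:psi},
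\[
W_n(0)\geq\min_{[0,1]}\psi_n-C=-\big((1+\epsilon)\max_jh_j+\epsilon\big)n^{1/3}+O(\log n).
\]
Letting $\epsilon\to0$ here and in Step~1 completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{az} S.~N. Armstrong and O.~Zeitouni. Local asymptotics for controlled martingales. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{br} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31, 1960.
\bibitem{bs} G.~Barles and P.~E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.} 4, 1991.
\bibitem{bdsw} B.~Bergh, N.~Datta, R.~Salzmann and M.~M. Wilde. Parallelization of adaptive quantum channel discrimination in the non-asymptotic regime. arXiv:2206.08350.
\bibitem{cals} J.~Calsamiglia, J.~I. de Vicente, R.~Mu\~noz-Tapia and E.~Bagan. Local discrimination of mixed states. \emph{Phys. Rev. Lett.} 105, 2010. arXiv:1004.5522.
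\bibitem{gpz} O.~Gurel-Gurevich, Y.~Peres and O.~Zeitouni. Localization for controlled random walks and martingales. \emph{Electron. Commun. Probab.} 19, 2014.
\bibitem{hnrr} F.~Hamel, J.~Nolen, J.-M. Roquejoffre and L.~Ryzhik. A short proof of the logarithmic Bramson correction in Fisher--KPP equations. \emph{Netw. Heterog. Media} 8, 2013.
\bibitem{hhlw} A.~W. Harrow, A.~Hassidim, D.~W. Leung and J.~Watrous. Adaptive versus nonadaptive strategies for quantum channel discrimination. \emph{Phys. Rev. A} 81, 2010.
\bibitem{hayashi} M.~Hayashi. Discrimination of two channels by adaptive methods and its application to quantum system. \emph{IEEE Trans. Inform. Theory} 55, 2009. arXiv:0804.0686.
\bibitem{hst} G.~M. Henkin, A.~A. Shananin and A.~E. Tumanov. Estimates for solutions of Burgers type equations and some applications. \emph{J. Math. Pures Appl.} 84, 2005.
\bibitem{higgins} B.~L. Higgins, A.~C. Doherty, S.~D. Bartlett, G.~J. Pryde and H.~M. Wiseman. Multiple-copy state discrimination: thinking globally, acting locally. arXiv:1012.3525.
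\bibitem{hhbc} C.~Hirche, M.~Hayashi, E.~Bagan and J.~Calsamiglia. Discrimination power of a quantum detector. arXiv:1610.07644.
\bibitem{kpv} S.~Kamin, L.~A. Peletier and J.~L. V\'azquez. On the Barenblatt equation of elasto-plastic filtration. \emph{Indiana Univ. Math. J.} 40, 1991.
\bibitem{lebedev} N.~N. Lebedev. \emph{Special Functions and Their Applications}. Dover, 1972.
\bibitem{mog} A.~A. Mogul'skii. Small deviations in a space of trajectories. \emph{Theory Probab. Appl.} 19, 1974.
\bibitem{shw} F.~Salek, M.~Hayashi and A.~Winter. Usefulness of adaptive strategies in asymptotic quantum channel discrimination. arXiv:2011.06569.
\end{thebibliography}

\end{document}
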